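\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thr}{Theorem}
\newtheorem{propo}[thr]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand\Adm{{\rm Adm}}
\newcommand\Perm{{\rm Perm}}
\newcommand\Conv{{\rm Conv}}

\title{Raising permissible alcoves in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The singularities of a PEL Shimura variety with Iwahori level structure can be studied on its local model \cite{RZ}, a projective scheme built from a group $G$ and a dominant coweight $\mu$. The special fiber of this scheme is a finite union of Schubert cells in an affine flag variety. To describe these cells, Kottwitz and Rapoport \cite{KR} defined two subsets of the extended affine Weyl group. The {\em permissible set} $\Perm(\mu)$ imitates the equations of the model: it bounds the displacement of each vertex of the base alcove. The {\em admissible set} $\Adm(\mu)$ consists of the elements lying, in the Bruhat order, below a translation $t_\lambda$ with $\lambda$ in the Weyl group orbit $W_0(\mu)$.

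Kottwitz and Rapoport proved that $\Adm(\mu)\subset\Perm(\mu)$, with equality for the minuscule coweights of ${\rm GL}_n$ and ${\rm GSp}_{2n}$. The main theorem of Haines and Ng\^o \cite[Theorem 1]{HN} removes the restriction on $\mu$ in type $A$. G\"ortz \cite{Go} used it to prove the topological flatness of ramified local models.

\begin{thr}[{\bf Haines--Ng\^o}]
Let $\mu$ be a dominant coweight of a root system of type $A_{n-1}$. Then $\Adm(\mu)=\Perm(\mu)$.
\end{thr}

The purpose of this paper is to give a short, self-contained proof of both inclusions. The difficult one comes from the following statement.

\begin{propo}
In type $A_{n-1}$, let $x\in\Perm(\mu)$. Either $x=t_\lambda$ for some $\lambda\in W_0(\mu)$, or there is an affine reflection $s$ with $x<sx$ and $sx\in\Perm(\mu)$.
\end{propo}

The reflection is given by a single rule, with no division into cases. To check that it preserves permissibility, we look at which of the inequalities defining the convex hull of $W_0(\mu)$ are equalities at one well-chosen vertex. {\em Nothing about the Bruhat order is used beyond its definition.}

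Earlier approaches first develop a way of comparing distant alcoves. The proof in \cite{HN} introduces strong permissibility and acute cones of alcoves, moves the base alcove far away, and compares minimal coset representatives by a lemma of Deodhar \cite{De}. Haines and He \cite{HH} build on the same steps to describe $\Adm(\mu)$ in all types. Schremmer \cite{Sch} describes $\Adm(\mu)$ by a criterion for the Bruhat order involving the quantum Bruhat graph; in type $A$ it is related to the criterion of Bj\"orner and Brenti \cite[Theorem 8.3.7]{BB}. There is also a geometric route: Achar and Bourque \cite{AB} observe that Theorem 1 follows from their description of global Schubert varieties and a theorem of Zhu \cite{Zhu}. These works give more than Theorem 1, but none of their tools is needed here.

Several ideas below are borrowed. The plan of climbing inside $\Perm(\mu)$ one reflection at a time is that of Kottwitz and Rapoport in the minuscule case \cite{KR}, and Smithling \cite{Sm} followed it for minuscule coweights of orthogonal groups. Lemma 3.2 and its proof also come from \cite{KR}. The two lemmas of section 4 are classical: the first is due to Rado \cite{Ra}, and the second is a basic fact about submodular functions \cite{Ed,Fu}. Comparing the coordinates of a displacement vector, as we do in section 5, is a simple form of the choice of direction in \cite{HN}. The contribution of this paper is the rule that makes the plan of Kottwitz and Rapoport work for every $\mu$. The results of \cite{HN} on other root systems are not treated.

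\section{The affine Weyl group and its Bruhat order}

We keep the notation of \cite{HN}; background can be found in \cite[chapters 4 and 5]{Hum}. Let $(X^*,X_*,R,\check R)$ be a reduced irreducible based root system with Weyl group $W_0$, and put $V=X_*\otimes\RR$. For $\alpha\in R$ and $c\in\ZZ$, the {\em wall} $H_{\alpha,c}$ has equation $\langle\alpha,v\rangle=c$, and the reflection in it is
$$
s_{\alpha,c}(v)=v-(\langle\alpha,v\rangle-c)\check\alpha .
$$
We write $s_\alpha=s_{\alpha,0}$. The $s_{\alpha,c}$ generate the subgroup $W_{\rm aff}$ of $\widetilde W=X_*\rtimes W_0$. The translation by $\lambda\in X_*$ is denoted $t_\lambda$.

The base alcove $A_0$ is defined by $0<\langle\alpha,v\rangle<1$ for all positive roots $\alpha$. By a {\em vertex} of an alcove we mean any point of one of its minimal facets. These facets are cosets of the subspace $Z\subset V$ on which all roots vanish. For $x\in\widetilde W$, the vector $x(v)-v$ depends only on $v$ modulo $Z$.

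The {\em Bruhat order} on $\widetilde W$ is generated by the relations
\begin{equation}\label{bruhat}
x<s_{\alpha,c}\,x \quad\text{if $A_0$ and $x(A_0)$ lie on the same side of $H_{\alpha,c}$.}
\end{equation}
This is the usual definition, since the condition in \eqref{bruhat} says that $s_{\alpha,c}\,x$ is longer than $x$.

\section{Admissible and permissible elements}

Fix a dominant $\mu\in X_*$, and write $\Conv(\mu)$ for the convex hull of $W_0(\mu)$.

\begin{defn}[{\bf Kottwitz--Rapoport}]
An element $x\in W_{\rm aff}t_\mu$ belongs to
\begin{enumerate}
\item $\Adm(\mu)$ if $x\le t_\lambda$ for some $\lambda\in W_0(\mu)$;
\item $\Perm(\mu)$ if $x(a)-a\in\Conv(\mu)$ for all vertices $a$ of $A_0$.
\end{enumerate}
\end{defn}

\begin{lemma}[{\cite[\S 11]{KR}}]\label{easy}
We have $\Adm(\mu)\subset\Perm(\mu)$.
\end{lemma}

\begin{proof}
The $t_\lambda$ with $\lambda\in W_0(\mu)$ are permissible. So it suffices to show that if $x$ is permissible and $H_{\alpha,c}$ separates $A_0$ from $x(A_0)$, then $s_{\alpha,c}\,x$ is permissible. Let $a$ be a vertex of $A_0$ and put $\nu=x(a)-a$. Since $c$ lies weakly between $\langle\alpha,a\rangle$ and $\langle\alpha,x(a)\rangle$, the number $m=\langle\alpha,x(a)\rangle-c$ lies weakly between $0$ and $\langle\alpha,\nu\rangle$. Hence $s_{\alpha,c}\,x(a)-a=\nu-m\check\alpha$ is on the segment from $\nu$ to $s_\alpha(\nu)$, which is contained in $\Conv(\mu)$.
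\end{proof}

For the other inclusion we need Proposition 2, which we restate.

\begin{prop}\label{raise}
Suppose $R$ has type $A_{n-1}$. If $x\in\Perm(\mu)$ is not of the form $t_\lambda$ with $\lambda\in W_0(\mu)$, then some affine reflection $s$ satisfies $x<sx$ and $sx\in\Perm(\mu)$.
\end{prop}

\begin{proof}[Proof of Theorem 1, given Proposition \ref{raise}]
The set $\Perm(\mu)$ is finite, because the translation part $x(0)$ of any of its elements lies in $X_*\cap\Conv(\mu)$. Each element of $\Perm(\mu)$ therefore lies below a maximal one. By Proposition \ref{raise}, a maximal one is a translation $t_\lambda$ with $\lambda\in W_0(\mu)$. Thus $\Perm(\mu)\subset\Adm(\mu)$, and Lemma \ref{easy} gives equality.
\end{proof}

By a standard reduction (cf.\ \cite[\S 2.2]{Sm}), it is enough to prove Proposition \ref{raise} for ${\rm GL}_n$. Indeed, write the elements of $W_{\rm aff}t_\mu$ as $ut_\mu$ with $u\in W_{\rm aff}$. The relations \eqref{bruhat} among them involve $\mu$ only through its image $\bar\mu$ in $V/Z$. The same is true of permissibility, since $ut_\mu(a)-a$ and $\Conv(\mu)$ lie in the affine space $\mu+\RR\check R$, which maps bijectively onto $V/Z$. In type $A_{n-1}$ we may identify $V/Z$ with $\RR^n/\RR(1,\dots,1)$, with its standard roots and base. As the roots take integer values on $\bar\mu$, it is the image of a dominant element of $\ZZ^n$.

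From now on, then, $X_*=\ZZ^n$, $W_0=S_n$ and $\mu=(\mu_1\ge\dots\ge\mu_n)$. The roots and coroots are the vectors $e_p-e_q$ with $p\ne q$.

\section{Tight sets}

We index coordinates by $I=\{1,\dots,n\}$, identified with $\ZZ/n\ZZ$, and write $\nu(i)$ for the $i$th coordinate of $\nu\in\RR^n$. For $S\subset I$ put
$$
\nu(S)=\sum_{i\in S}\nu(i),\qquad h(S)=\mu_1+\dots+\mu_{|S|}.
$$

\begin{lemma}[{\bf Rado}]\label{rado}
A vector $\nu$ lies in $\Conv(\mu)$ if and only if $\nu(I)=h(I)$ and $\nu(S)\le h(S)$ for all $S\subset I$.
\end{lemma}

\begin{proof}
The conditions hold on $W_0(\mu)$, hence on $\Conv(\mu)$. Suppose that $\nu$ satisfies them but is not in $\Conv(\mu)$. Then some linear form $f=(f_1,\dots,f_n)$ is larger at $\nu$ than at every point of $W_0(\mu)$. Permuting the coordinates of $f$ and $\nu$, we may assume $f_1\ge\dots\ge f_n$. This gives the contradiction
$$
f(\mu)-f(\nu)=\sum_{r=1}^{n-1}(f_r-f_{r+1})\cdot(\mu-\nu)(\{1,\dots,r\})\ge0 .
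$$
\end{proof}

\begin{defn}
Let $\nu\in\Conv(\mu)$. A set $S\subset I$ is {\em $\nu$-tight} if $\nu(S)=h(S)$.
\end{defn}

\begin{lemma}\label{tight}
Let $\nu\in\Conv(\mu)\cap\ZZ^n$.
\begin{enumerate}
\item Unions and intersections of $\nu$-tight sets are $\nu$-tight.
\item If $\nu+e_p-e_q\notin\Conv(\mu)$, then some $\nu$-tight set contains $p$ but not $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $h(S\cup U)-h(S)\le h(U)-h(S\cap U)$, because each side is a sum of $|U\setminus S|$ consecutive entries of $\mu$, and the sum on the left starts no earlier. If $S$ and $U$ are tight, it follows that
$$
\nu(S\cup U)+\nu(S\cap U)=h(S)+h(U)\ge h(S\cup U)+h(S\cap U).
$$
By Lemma \ref{rado}, both $S\cup U$ and $S\cap U$ are then tight.

(2) Adding $e_p-e_q$ to $\nu$ increases the integer $\nu(U)$ only if $p\in U$ and $q\notin U$, and then by $1$. So it can violate the inequality for $U$ only if, in addition, $U$ is tight.
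\end{proof}

\section{Proof of Proposition \ref{raise}}

Define $\omega_j$ for $j\in\ZZ$ by $\omega_0=0$ and $\omega_j=\omega_{j-1}+e_j$, the index of $e_j$ being read modulo $n$. Any $n$ consecutive $\omega_j$ represent all the vertices of $A_0$ modulo $Z=\RR(1,\dots,1)$.

Let $x$ be as in the proposition, with linear part $w\in S_n$. Put $v_j=x(\omega_j)$ and $\nu_j=v_j-\omega_j$. The $\nu_j$ lie in $\Conv(\mu)\cap\ZZ^n$, and
\begin{equation}\label{step}
v_j=v_{j-1}+e_{w(j)},\qquad \nu_j=\nu_{j-1}+e_{w(j)}-e_j,\qquad \nu_{j+n}=\nu_j .
\end{equation}

Call a set $T\subset I$ {\em frozen} if all the $\nu_j$ have the same restriction to $T$, and the entries of this restriction are $\mu_1,\dots,\mu_{|T|}$ in some order. A frozen set is $\nu_j$-tight for every $j$. The empty set is frozen. The set $I$ is not, for otherwise \eqref{step} would give $w=1$, so that $x=t_{\nu_0}$ with $\nu_0\in W_0(\mu)$.

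Fix a point $b$ of the open alcove $A_0$ and put $d=x(b)-b$. We make four choices.
\begin{itemize}
\item Let $T$ be a maximal frozen set.
\item Let $p$ maximize $d(p)$ on $I\setminus T$, and take $k\in\ZZ$ with $w(k+1)=p$.
\item Let $S$ be the smallest $\nu_k$-tight set containing $T\cup\{p\}$.
\item Let $l\le k$ be the largest integer with $w(l)\in S\setminus T$, and put $q=w(l)$.
\end{itemize}
The set $S$ exists by Lemma \ref{tight}(1), since $I$ is tight. The integer $l$ exists, and $l\ge k+1-n$, since $w(k+1-n)=p$. Our reflection will add $e_p-e_q$ to the vertices $v_l,\dots,v_k$ and fix the others.

\begin{lemma}\label{agree}
For $l\le j\le k$, the vectors $\nu_j$ and $\nu_k$ agree on $S$. Moreover $q\neq p$.
\end{lemma}

\begin{proof}
They agree on $T$, which is frozen. By \eqref{step},
$$
\nu_j-\nu_k=\sum_{j<i\le k}(e_i-e_{w(i)}),
$$
and by the choice of $l$, no $w(i)$ in this sum lies in $S\setminus T$. So every coordinate of $\nu_j-\nu_k$ indexed by $S$ is nonnegative. Since $\nu_j(S)\le h(S)=\nu_k(S)$, all these coordinates vanish.

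Suppose $q=p$, that is, $l=k+1-n$. Then $w(l+1),\dots,w(k)$ are all the elements of $I\setminus\{p\}$, so $S=T\cup\{p\}$. Also $l,\dots,k$ is a full period, so all the $\nu_j$ agree on $S$. Their $p$th coordinate is $h(S)-h(T)=\mu_{|T|+1}$. Thus $S$ is frozen, contrary to the maximality of $T$.
\end{proof}

Let $\alpha$ be the root $e_p-e_q$.

\begin{lemma}\label{move}
For $l\le j\le k$ we have $\nu_j+\alpha\in\Conv(\mu)$.
\end{lemma}

\begin{proof}
If not, Lemma \ref{tight}(2) gives a $\nu_j$-tight set $U$ containing $p$ but not $q$. By Lemma \ref{agree}, a subset of $S$ is $\nu_j$-tight exactly when it is $\nu_k$-tight. In particular $S$ is $\nu_j$-tight, as are $T$ and $U$. By Lemma \ref{tight}(1), the set $S\cap(T\cup U)$ is $\nu_j$-tight, hence $\nu_k$-tight. It contains $T\cup\{p\}$ but not $q$, contrary to the minimality of $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{raise}]
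Put $c=\langle\alpha,v_k\rangle+1$ and $s=s_{\alpha,c}$. In the range $l<j<l+n$, the index $w(j)$ is never $q$, and it is $p$ exactly for $j=k+1$. So \eqref{step} gives
\begin{equation}\label{levels}
\langle\alpha,v_j\rangle=
\begin{cases}
c-1 & \text{for } l\le j\le k,\\
c & \text{for } k<j<l+n.
\end{cases}
\end{equation}
Hence $sx(\omega_j)-\omega_j$ equals $\nu_j+\alpha$ in the first range and $\nu_j$ in the second. By Lemma \ref{move}, $sx\in\Perm(\mu)$.

By \eqref{levels}, the root $\alpha$ is at most $c$ at every vertex of $x(A_0)$, so it is less than $c$ at the interior point $x(b)$. Since $q\notin T$, the choice of $p$ gives $\langle\alpha,d\rangle=d(p)-d(q)\ge0$. Therefore
$$
\langle\alpha,b\rangle\le\langle\alpha,x(b)\rangle<c .
$$
Thus $A_0$ and $x(A_0)$ lie on the same side of $H_{\alpha,c}$, and $x<sx$ by \eqref{bruhat}.
\end{proof}

This completes the proof of Theorem 1.

\section{Remarks on the construction}

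\noindent{\bf Example.}
Let $\mu=(3,1,0)$ and $x=t_{(3,0,1)}w$, where $w$ is the transposition $(1\,3)$. Then $\nu_0=(3,0,1)$ and $\nu_1=\nu_2=(2,0,2)$. For $b=(\frac23,\frac13,0)$ we find $d=(\frac73,0,\frac53)$. The rule gives $T=\emptyset$, $p=1$, $k=2$, $S=\{1,3\}$, $l=1$ and $q=3$. The reflection $s=s_{e_1-e_3,2}$ moves $v_1$ and $v_2$, and $sx=t_{(3,0,1)}$. Had we ignored $S$ and taken $l=k$, the vector $\nu_2$ would have become $(3,-1,2)$, which is not in $\Conv(\mu)$.

\begin{Remark}
By \cite[Theorem 3]{HN}, Proposition 2 cannot hold for all root systems. The proof uses two features of type $A$. The vertices of an alcove are obtained from one another by adding one basis vector at a time, as in \eqref{step}. And $\Conv(\mu)$ is cut out by inequalities indexed by subsets of $I$, for which Lemma \ref{tight} holds.
\end{Remark}

\end{document}
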